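\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Infinite Chow groups modulo every prime, by topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\HH{\mathfrak{H}}
\def\CC{\mathcal{C}}
\def\Lb{\overline{L}}
\def\Kb{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\divisor}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

The Chow groups of a smooth complex projective variety need not be
finite modulo a prime number $l$. Schoen discovered this on the cube
of the Fermat cubic curve, for $l\equiv 1\pmod 3$ \cite{Schoen}.
For a very general principally polarized abelian 3-fold $A$,
Rosenschon and Srinivas proved that $CH^2(A)/l$ is infinite when $l$
is large enough \cite{RS}, and Totaro proved it for every $l$
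\cite{Totaro}.

The hard step is to show that the Ceresa cycle $C-C^-$ is not
divisible by some power of $l$. Totaro's argument for it rests on a
theorem of Bloch and Esnault from $p$-adic Hodge theory \cite{BE}.
It also uses the Merkurjev--Suslin theorem, the Weil conjectures and
the Lefschetz standard conjecture for abelian varieties, the $l$-adic
Abel--Jacobi map, and Hain's work on normal functions \cite{Hain}.
The later results of Diaz \cite{Diaz} and Scavia \cite{Scavia}
on products of elliptic curves likewise need Merkurjev--Suslin,
together with Bloch--Esnault or a prismatic version of it.

This paper proves Totaro's theorem in full (Theorem \ref{main}) with
none of these tools. We replace them by the calculation of one
intersection number. A divisibility relation for $C-C^-$ takes
place on some surface in the Jacobian, and near a rational curve with
three nodes, a product $T$ of three vanishing circles misses that
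surface. If $C-C^-$ is divisible by $m$, it follows that the cycles
swept out by $T$ and by $C-C^-$ along a loop in the Torelli group have
intersection number divisible by $m$. For a suitable loop, that number
is $\pm 2$. So the very general Ceresa cycle in genus 3 is not
divisible by any integer $m\geq 3$ (Theorem \ref{ceresa}), whereas
\cite{Totaro} states nonvanishing modulo an unspecified power of
each prime. The background needed is classical, and is collected in
section \ref{moduli}.

Several of the ideas are borrowed. Bloch and Esnault introduced the
principle that degree 3 cohomology not supported on a divisor
obstructs divisibility. Passing from rational equivalence to
homological equivalence on a divisor is familiar from Bloch and Ogus
\cite{BO}. Lemma \ref{torus} is a topological relative of Gabber's
degeneration argument for products of elliptic curves \cite{Gabber}.
Lemma \ref{johnson} is Johnson's calculation on bounding pair maps
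\cite{Johnson, Survey}, which Hain related to the Ceresa cycle
\cite{Hain}; we prove it on the mapping torus, as Church and Farb do
\cite{CF}. Finally, section \ref{isogenies} is Nori's isogeny argument
\cite{Nori}, as adapted in \cite{RS, Totaro}. We shorten it by using
only translations of Siegel space, which removes the appeal to the
maximality of $Sp(6,\Z)$ among discrete subgroups. The main new step
is the intersection argument that concludes section \ref{cycle}.

\section{Moduli spaces and monodromy}
\label{moduli}

Homology and cohomology are taken in the classical topology, with
integer coefficients. The words {\it very general} exclude countably
many proper closed subvarieties of the parameter space. The following
well-known remark lets us compare the Chow groups of very general
and geometric generic fibers.

\begin{lemma}
\label{generic}
Let $S$ be an irreducible complex variety with function field $K$.
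Fix finitely many $S$-schemes of finite type and finitely many
$S$-morphisms among them. For very general $s\in S$, some isomorphism
of fields $\Kb\cong\C$ identifies their fibers over $\Kb$ with their
fibers over $s$, compatibly with the morphisms.
\end{lemma}

\begin{proof}
The data descend to a variety $S_0$ over a countable algebraically
closed field $k\subset\C$. A very general $s$ lies over the generic
point of $S_0$. Then $\C$ and $\Kb$ are algebraically closed
extensions of $k(S_0)$ of the same transcendence degree, so they are
isomorphic over $k(S_0)$.
\end{proof}

Let $C$ be a smooth projective curve of genus 3 over an algebraically
closed field. A base point embeds $C$ in its Jacobian $J(C)$, and we
put $C^-=(-1)(C)$. Algebraically trivial cycle classes form a divisible
group \cite[Example 19.1.2]{Fulton}. Hence translations act trivially
on $CH^2(J(C))/m$, and the classes $[C]$ and $[C^-]$ in that group do
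not depend on the base point.

Let $\HH$ be the Siegel space of complex symmetric $3\times 3$
matrices $\Omega$ with positive definite imaginary part, and put
$A_\Omega=\C^3/(\Z^3+\Omega\Z^3)$. For $N\geq 3$, the space $\HH$ is
an unramified covering of the fine moduli space $X(N)$ of principally
polarized complex abelian 3-folds with symplectic level $N$ structure.
Write $L=\C(X(3))$, and let $A_L$ be the generic fiber of the universal
family.

The fine moduli space $M(3)$ of genus 3 curves with symplectic level 3
structure is smooth and irreducible, of the same dimension 6 as $X(3)$.
By the Torelli theorem, the nonempty fibers of $M(3)\to X(3)$ are the
orbits of the involution $\iota(C,\alpha)=(C,-\alpha)$, whose fixed
locus is the hyperelliptic divisor \cite{OS}. So
$\C(M(3))=L(\sqrt{\chi})$ for some $\chi\in L^*$, and $A_{\Lb}$ is the
Jacobian of the geometric generic curve $C_{\Lb}$. We use two
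consequences.

\begin{itemize}
\item[(a)] {\it As a meromorphic function on $\HH$, $\chi$ has odd
order along some hypersurface.} Indeed, $\iota$ fixes a divisor
pointwise, so $L(\sqrt\chi)/L$ is ramified along a divisor of $X(3)$.

\item[(b)] {\it An element of $\Gal(\Lb/L)$ fixes $[C]$ and $[C^-]$ in
$CH^2(A_{\Lb})/m$ if it fixes $\sqrt\chi$, and exchanges them
otherwise.} Indeed, $\iota$ keeps the curve and changes the sign of
the isomorphism from its Jacobian to $A$.
\end{itemize}

For the topological argument we use plane quartics. Fix a point
$o\in\P^2$, and let $S\subset\P^{13}$ be the space of smooth quartics
through $o$. Let $\CC\to S$ be the universal curve, embedded in its
relative Jacobian $J\to S$ by means of $o$.

\begin{itemize}
\item[(c)] {\it If $U\subset S$ is Zariski open and $s\in U$, then
$\pi_1(U,s)$ maps onto the mapping class group of $(C_s,o)$.}
\end{itemize}

To see this, recall that the mapping class group is the fundamental
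group of the smooth stack $\mathcal{M}_{3,1}$ of pointed curves.
By the canonical embedding, $S$ is a principal bundle over the
nonhyperelliptic locus of that stack. Its structure group is the
stabilizer of $o$ in $PGL(3,\C)$, which is connected. Such bundles
induce surjections on fundamental groups, and so do dense Zariski open
inclusions of smooth varieties or stacks. (Compare
\cite[Proposition 6.3]{Kuno}.)

Finally, we use generic local triviality \cite[Corollaire 5.1]{Verdier}.

\begin{itemize}
\item[(d)] {\it Any morphism of complex varieties is a topological
fiber bundle over some dense Zariski open subset of the target.}
\end{itemize}

\section{The Ceresa cycle modulo any integer at least 3}
\label{cycle}

\begin{theorem}
\label{ceresa}
Let $C$ be a very general complex curve of genus 3, or the curve
$C_{\Lb}$. Then $[C]\neq[C^-]$ in $CH^2(J(C))/m$ for every integer
$m\geq 3$.
\end{theorem}

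We first construct the torus and the loop described in the
introduction. For $s\in S$, identify $J_s$ with the real torus
$H_1(C_s,\R)/H_1(C_s)$. Then $H_3(J_s)=\Lambda^3H_1(C_s)$, and the
intersection pairing on this group is, up to sign, the wedge product
into $\Lambda^6H_1(C_s)\cong\Z$.

\begin{lemma}
\label{torus}
Let $U\subset S$ be a nonempty Zariski open set, and let
$D\subset J$ be a Zariski closed set containing no fiber over $U$.
Then there are a point $s\in U$ and a symplectic basis
$a_1,a_2,a_3,b_1,b_2,b_3$ of $H_1(C_s)$ such that
$a_1\wedge a_2\wedge a_3$ is represented by a 3-cycle $T$ in $J_s-D_s$.
\end{lemma}

\begin{proof}
Let $C_0$ be an irreducible quartic with three nodes, having $o$ as a
smooth point. (A projective transform of $x^2y^2+y^2z^2+z^2x^2=0$ will
do.) Join $C_0$ to a point of $U$ by a pencil $C_t$. All but finitely
many $C_t$ belong to $U$. For these, the sum map $C_t^3\to J_t$ is
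surjective, so
$$D'=\{(t,x_1,x_2,x_3): C_t\in U,\ x_i\in C_t,\ x_1+x_2+x_3\in D_t\}$$
has dimension at most 3. The closure of $D'$ in
$\P^1\times(\P^2)^3$ therefore meets $t=0$ in a subset
$D'_0\subset C_0^3$ of dimension at most 2.

The normalization of $C_0$ is $\P^1$. For $i=1,2,3$, choose an affine
coordinate $z_i$ on it that vanishes at a point over the $i$th node.
Some nonzero polynomial $P(z_1,z_2,z_3)$ vanishes on the inverse image
of $D'_0$ in $\C^3$. There are arbitrarily small radii $r_i>0$ such
that $P$ has no zero on the torus $|z_i|=r_i$. Indeed, by induction on
the number of variables, we can choose $r_1,r_2$ so that the lowest
nonzero coefficient of $P$ as a polynomial in $z_3$ has no zero
on $|z_1|=r_1$, $|z_2|=r_2$. The corresponding term dominates when
$r_3$ is small.

We obtain disjoint small circles $\delta_1,\delta_2,\delta_3$ in the
smooth part of $C_0$, each going around one branch of a node, whose
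product misses $D'_0$. The family of curves is a submersion along
these circles, so they deform to disjoint circles
$\delta_i(t)\subset C_t$. By compactness, the product of the deformed
circles misses $D'$ for small $t\neq 0$.

The $\delta_i(t)$ are the vanishing cycles of the three nodes. Their
complement in $C_t$ is connected, because $C_0$ is irreducible. So
their classes $a_1,a_2,a_3$ extend to a symplectic basis. Take $s$ to
be the point $C_t$ of $U$, and $T$ the image of
$\delta_1(t)\times\delta_2(t)\times\delta_3(t)$ under the sum map.
\end{proof}

Let $\phi$ be an orientation-preserving homeomorphism of $(C_s,o)$
that acts trivially on $H_1(C_s)$. Its mapping torus
$$Y=(C_s\times[0,1])/\bigl((x,1)\sim(\phi(x),0)\bigr)$$
has $H_1(Y)=H_1(C_s)\oplus\Z[o\times S^1]$. A map to a torus is
specified up to homotopy by its effect on $H_1$. So there is a unique
homotopy class of maps $Y\to J_s$ inducing the identity on the first
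summand and zero on the second. The image of the fundamental class is
the {\it Johnson invariant} $\tau(\phi)\in H_3(J_s)$.

\begin{lemma}[Johnson]
\label{johnson}
Let $a,b,c\in H_1(C_s)$, with $a\cdot b=1$, $a\cdot c=b\cdot c=0$,
and $c$ primitive. Then $\tau(\phi)=\pm a\wedge b\wedge c$ for some
$\phi$ as above.
\end{lemma}

\begin{proof}
Decompose $C_s$ into two surfaces $\Sigma_0\ni o$ and $\Sigma_1$,
each of genus 1 with two boundary circles, and two annuli
$\R/\Z\times[0,1]$ running from $\Sigma_0$ to $\Sigma_1$. The classes
$a,b,c$ are part of a symplectic basis, and the mapping class group
maps onto $Sp(6,\Z)$ \cite[Theorem 6.4]{FM}. So we can arrange that
the circles $\R/\Z$ in both annuli have class $c$, and that the two
standard curves on the handle of $\Sigma_1$ have classes $a$ and $b$.

Write $(\theta,h)$ for the coordinates on the annuli, and extend
$h$ by $0$ on $\Sigma_0$ and by $1$ on $\Sigma_1$. Define
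$\phi(\theta,h)=(\theta+h,h)$ on the annuli, and let $\phi$ be the
identity elsewhere. The inclusion $C_s\to J_s$ is homotopic to a
smooth map $u$ with $u(o)=0$ and with $u(\theta,h)=\theta c$ on both
annuli. Then $u(\phi(x))=u(x)+h(x)c$ for all $x$. Thus $\phi$ acts
trivially on $H_1(C_s)$, and $\tau(\phi)$ is represented by
$$\Phi\colon Y\to J_s,\qquad \Phi(x,t)=u(x)+t\,h(x)c.$$

Let $\omega$ be a translation-invariant 3-form on $J_s$, and let
$i_c\omega$ be its contraction with $c$. Since $\Phi$ has rank at most
2 outside $\Sigma_1\times[0,1]$,
$$\int_Y\Phi^*\omega=\pm\int_{\Sigma_1}u^*(i_c\omega)
=\pm\omega(a,b,c).$$
For the second equality, note that $i_c\omega$ is pulled back from the
quotient torus $J_s/\R c$. The map from $\Sigma_1$ to that quotient
contracts both boundary circles, so it factors through a closed
surface of genus 1, whose class maps to $\pm a\wedge b$.
As $\omega$ was arbitrary, the lemma follows.
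\end{proof}

\begin{proof}[Proof of Theorem \ref{ceresa}]
Let $K=\C(S)$. Both $S$ and $M(3)$ dominate the moduli space of
genus 3 curves. By Lemma \ref{generic}, applied to each of them,
it is enough to treat $C=\CC_{\Kb}$. Suppose that
$$C-C^-=mw+\sum_i\divisor(f_i)$$
for a 1-cycle $w$ and rational functions $f_i$ on surfaces
$Q_i\subset J_{\Kb}$. We will show that $m$ divides 2.

Let $D\subset J$ be the closure of the image of the union of $C$,
$C^-$, the support of $w$, and the $Q_i$. This is a proper closed
subset containing $\CC$ and $\CC^-$, and $C-C^-$ is divisible by $m$
already in $CH_1(D_{\Kb})$. (Although $w$ and the $f_i$ may be defined
only over a finite cover of $S$, the set $D$ is defined over $S$
itself.) By (d), there is a nonempty Zariski open set $U\subset S$
over which $D$ contains no fiber and $V=J_U-D$ is a fiber bundle.

Let $\eta\in H^4(J_U,V)$ be the difference of the Thom classes of the
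submanifolds $\CC_U$ and $\CC^-_U$. They are transverse to the fibers,
so the restriction
$$\eta_s\in H^4(J_s,V_s)\cong H_2(D_s)$$
is the class of $C_s-C_s^-$. By Lemma \ref{generic} and the cycle map
$CH_1(D_s)\to H_2(D_s)$ \cite[section 19.1]{Fulton}, this class is
divisible by $m$ for very general $s$. Since $J_U$ and $V$ are fiber
bundles, the groups $H^4(J_s,V_s)$ form a local system on the
connected space $U$, with $\eta_s$ as a section. Therefore
\begin{equation}
\label{divisible}
\eta_s\in m\,H^4(J_s,V_s)\qquad\text{for every } s\in U.
\end{equation}

Now choose $s$, the basis $a_i,b_i$ (with $a_i\cdot b_i=1$), and the
cycle $T$ in $V_s$ by Lemma \ref{torus}. Lemma \ref{johnson} gives a
homeomorphism $\phi$ with
$$\tau(\phi)=\pm\, b_1\wedge(b_2-a_1)\wedge b_3.$$
Since $[T]=a_1\wedge a_2\wedge a_3$, we have
$\tau(\phi)\cdot[T]=\pm1$. By (c), $\phi$ is the monodromy of a smooth
loop $\gamma\colon S^1\to U$ based at $s$. The monodromy on $H_1(C_s)$
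is trivial, so $\gamma^*J=J_s\times S^1$ as a bundle of real Lie
groups. We pull $\eta$ back to this 7-manifold and evaluate it on
$T\times S^1$ in two ways.

First, $Y=\gamma^*\CC$ is the mapping torus of $\phi$. The projection
$p\colon J_s\times S^1\to J_s$ restricts to the usual embedding on the
fiber $C_s$ of $Y$, and sends the section $o$ to $0$. So
$p_*[Y]=\tau(\phi)$. For $Y^-=\gamma^*\CC^-$ we get
$p_*[Y^-]=-\tau(\phi)$, because $-1$ acts on $H_3(J_s)$ by $-1$. The
image of $\eta$ in $H^4(J_s\times S^1)$ is Poincar\'e dual to
$[Y]-[Y^-]$, and hence
\begin{equation}
\label{two}
\langle\eta,T\times S^1\rangle=\pm 2\,\tau(\phi)\cdot[T]=\pm2.
\end{equation}

Second, transport $T$ once around the fiber bundle $\gamma^*V\to S^1$.
It sweeps out a 4-chain $\Gamma$ in $\gamma^*V$ with boundary in the
fiber $V_s$. View $W=p_*\Gamma$ as a chain in the fiber $J_s$ over the
base point. Then $\partial W=\partial\Gamma$, so $W$ defines a class
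in $H_4(J_s,V_s)$, and $\Gamma-W$ is a cycle. A class in
$$H_4(J_s\times S^1)\cong H_4(J_s)\oplus H_3(J_s)$$
is determined by its projection to $J_s$ and its intersection with a
fiber. For $\Gamma-W$, these are $0$ and $[T]$. So $\Gamma-W$ is
homologous to $T\times S^1$. Since $\eta$ is a class relative to $V$,
the chain $\Gamma$ contributes nothing, and
$$\langle\eta,T\times S^1\rangle=-\langle\eta_s,W\rangle.$$
The right side is divisible by $m$, by (\ref{divisible}). Comparing
with (\ref{two}), we conclude that $m$ divides 2.
\end{proof}

\section{Isogenies}
\label{isogenies}

\begin{theorem}[Totaro]
\label{main}
For a very general principally polarized complex abelian 3-fold $A$,
the group $CH^2(A)/l$ is infinite for all primes $l$.
\end{theorem}

\begin{proof}
By Lemma \ref{generic}, $CH^2(A)\cong CH^2(A_{\Lb})$. Fix a prime $l$
and put $m=l^2$, so that $m\geq 3$. An abelian group that is finite
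modulo $l$ is finite modulo $l^2$. So it is enough to show that
$CH^2(A_{\Lb})/m$ is infinite. Following Nori, we do this by finding
elements with infinitely many different Galois stabilizers.

Let $F$ be the union of the fields $\C(X(N))$, viewed as fields of
meromorphic functions on $\HH$. It is algebraic over $L$; embed it in
$\Lb$ over $L$, and put $G=\Gal(\Lb/F)$. By (b) and Theorem
\ref{ceresa}, the stabilizer in $G$ of $[C]\in CH^2(A_{\Lb})/m$ is
exactly $\Gal(\Lb/F(\sqrt\chi))$.

Let $R$ be the additive group of rational symmetric $3\times 3$
matrices with denominators prime to $l$. Given $\beta\in R$, choose
$n>0$ prime to $l$ with $n\beta$ integral. Multiplication by $n$ on
$\C^3$ induces an isogeny $A_\Omega\to A_{\Omega+\beta}$ of degree
$n^6$, under which the principal polarization pulls back to $n^2$
times the principal polarization. Its kernel is generated by the
columns of $I/n$ and $(\Omega+\beta)/n$, and the standard level $N$
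structure of the target is the image of the columns of $I/(nN)$ and
$(\Omega+\beta)/(nN)$. All these points have constant coordinates in
the standard level $n^2N$ structure of $A_\Omega$.

Thus the quotient of the universal family over $X(n^2N)$ by a constant
subgroup defines an algebraic morphism $X(n^2N)\to X(N)$, given on
$\HH$ by $\Omega\mapsto\Omega+\beta$. It follows that
$$(g_\beta\psi)(\Omega)=\psi(\Omega+\beta)$$
defines an automorphism $g_\beta$ of $F$, with inverse $g_{-\beta}$.
Moreover, if $A^\beta$ denotes the base change of $A_F$ by $g_\beta$,
then we have an isogeny $f\colon A_F\to A^\beta$ of degree $n^6$,
defined over $F$.

Extend $g_\beta$ to an automorphism of $\Lb$. Base change by it takes
$[C]$ to an element of $CH^2(A^\beta_{\Lb})/m$ whose stabilizer in $G$
is
$$g_\beta\Gal\bigl(\Lb/F(\sqrt\chi)\bigr)g_\beta^{-1}
=\Gal\bigl(\Lb/F(\sqrt{g_\beta\chi})\bigr).$$
The pullback $f^*$ commutes with $G$, and it is injective modulo $m$
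because $f_*f^*=n^6$. So the same subgroup is the stabilizer of an
element of $CH^2(A_{\Lb})/m$.

Suppose that $CH^2(A_{\Lb})/m$ is finite. Then there are only finitely
many fields $F(\sqrt{g_\beta\chi})$ as $\beta$ runs through $R$, so the
functions $g_\beta\chi$ lie in finitely many classes modulo squares in
$F^*$. Let $\Delta\subset\HH$ be the union of the components of
$\divisor(\chi)$ with odd multiplicity. It is nonempty by (a). The
corresponding set for $g_\beta\chi$ is the translate $\Delta-\beta$,
and it depends only on the class of $g_\beta\chi$ modulo squares. So
$$\Delta'=\bigcup_{\beta\in R}(\Delta-\beta)$$
is a finite union, and hence a closed analytic hypersurface in $\HH$.

This hypersurface is invariant under translation by $R$, and so, by
density, under translation by every real symmetric matrix. A local
equation for $\Delta'$ at one of its points $\Omega$ therefore vanishes
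at $\Omega+\beta$ for all small real symmetric $\beta$. A holomorphic
function with that property is identically zero near $\Omega$, which is
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} S.~Bloch and H.~Esnault. The coniveau filtration and
non-divisibility for algebraic cycles. {\it Math.\ Ann.} {\bf 304}
(1996), 303--314.

\bibitem{BO} S.~Bloch and A.~Ogus. Gersten's conjecture and the
homology of schemes. {\it Ann.\ Sci.\ \'Ecole Norm.\ Sup.} {\bf 7}
(1974), 181--201.

\bibitem{CF} T.~Church and B.~Farb. Parameterized Abel--Jacobi maps and
abelian cycles in the Torelli group. {\it J.\ Topol.} {\bf 5} (2012),
15--38.

\bibitem{Diaz} H.~Diaz. Nondivisible cycles on products of very general
Abelian varieties. {\it J.\ Algebraic Geom.} {\bf 30} (2021), 407--432.

\bibitem{FM} B.~Farb and D.~Margalit. {\it A primer on mapping class
groups.} Princeton (2012).

\bibitem{Fulton} W.~Fulton. {\it Intersection theory.} Second edition,
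Springer (1998).

\bibitem{Gabber} O.~Gabber. Appendix to J.-L.~Colliot-Th\'el\`ene,
Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees.
{\it Enseign.\ Math.} {\bf 48} (2002), 127--146.

\bibitem{Hain} R.~Hain. Torelli groups and geometry of moduli spaces of
curves. {\it Current topics in complex algebraic geometry}, 97--143.
Cambridge (1995).

\bibitem{Johnson} D.~Johnson. An abelian quotient of the mapping class
group $\mathcal{I}_g$. {\it Math.\ Ann.} {\bf 249} (1980), 225--242.

\bibitem{Survey} D.~Johnson. A survey of the Torelli group.
{\it Contemp.\ Math.} {\bf 20} (1983), 165--179.

\bibitem{Kuno} Y.~Kuno. The mapping class group and the Meyer function
for plane curves. {\it Math.\ Ann.} {\bf 342} (2008), 923--949.

\bibitem{Nori} M.~Nori. Cycles on the generic abelian threefold.
{\it Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.} {\bf 99} (1989), 191--196.

\bibitem{OS} F.~Oort and J.~Steenbrink. The local Torelli problem for
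algebraic curves. {\it Journ\'ees de g\'eom\'etrie alg\'ebrique
d'Angers}, 157--204. Sijthoff \& Noordhoff (1980).

\bibitem{RS} A.~Rosenschon and V.~Srinivas. The Griffiths group of the
generic abelian 3-fold. {\it Cycles, motives and Shimura varieties},
449--467. Tata Inst.\ Fund.\ Res.\ (2010).

\bibitem{Scavia} F.~Scavia. Varieties over $\overline{\mathbf{Q}}$ with
infinite Chow groups modulo almost all primes. {\it J.\ Lond.\ Math.\
Soc.} {\bf 110} (2024), e12994.

\bibitem{Schoen} C.~Schoen. Complex varieties for which the Chow group
mod $n$ is not finite. {\it J.\ Algebraic Geom.} {\bf 11} (2002),
41--100.

\bibitem{Totaro} B.~Totaro. Complex varieties with infinite Chow groups
modulo 2. {\it Ann.\ of Math.} {\bf 183} (2016), 363--375.

\bibitem{Verdier} J.-L.~Verdier. Stratifications de Whitney et
th\'eor\`eme de Bertini--Sard. {\it Invent.\ Math.} {\bf 36} (1976),
295--312.

\end{thebibliography}

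\end{document}
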